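\documentclass[11pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{}[theorem]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tw}{\operatorname{tw}}

\title[Optimal tree-decompositions of matroids]{Optimal tree-decompositions of matroids and submodular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The tree-width of a matroid is a parameter, defined by Hlin\v{e}n\'{y} and Whittle, that extends the tree-width of a graph.
We show that it is fixed-parameter tractable for all matroids.
Given the rank oracle of an $n$-element matroid and a positive integer $k$, our algorithm makes at most $g(k)n^{3}$ oracle calls and finds either a tree-decomposition of width at most $k$, or a minor of bounded size that has no such decomposition.
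The algorithm for finding decompositions extends to all integer-valued submodular functions.
We also show that the rotunda of a supersolvable matroid can be listed in polynomial time, with no bound on the width.
\end{abstract}

\maketitle

\section{Introduction}

Computing the tree-width of a graph is NP-hard \cite{ACP}, but for each fixed $k$ a tree-decomposition of width at most $k$ can be found in linear time whenever one exists \cite{Bodlaender}.
In particular, tree-width is \emph{fixed-parameter tractable}: the running time has the form $g(k)n^{c}$, where $g$ is computable and $c$ does not depend on $k$.
This article proves that the same is true for matroids.

The definition is due to Hlin\v{e}n\'{y} and Whittle \cite{HW}.
A \emph{tree-decomposition} of a matroid $M$ with ground set $E$ consists of a tree $T$ and a function from $E$ to the nodes of $T$.
Let $x$ be a node, and let $F_{1},\ldots,F_{d}$ be the sets of elements sent to the components of $T-x$.
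The \emph{node-width} of $x$ is
\[
r(E-F_{1})+\cdots+r(E-F_{d})-(d-1)r(M).
\]
The \emph{width} of the decomposition is its largest node-width, and the \emph{tree-width} of $M$ is the least width that can be attained.
A loopless graph with at least one edge has the same tree-width as its cycle matroid \cite{HW}.
For the matroid of a linear code, the parameter measures the complexity of the best cycle-free realisation of the code \cite{Kashyap}.

Mayhew and Probert \cite{MP} determined optimal tree-decompositions for supersolvable saturated matroids, which are analogues of chordal graphs.
They ended by raising the problem of finding these decompositions efficiently.
Our main theorem finds optimal decompositions of bounded width with no assumption on the matroid.

\begin{theorem}
\label{main-matroid}
There is a computable function $g$ and an algorithm with the following behaviour.
The input is a positive integer $k$ and an $n$-element matroid $M$, given by a rank oracle.
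The algorithm runs in time $g(k)n^{O(1)}$, makes at most $g(k)n^{3}$ oracle calls, and returns either
\begin{enumerate}[label = \textup{(\roman*)}]
\item a tree-decomposition of $M$ with width at most $k$, or
\item a minor of $M$ with at most $g(k)$ elements and with tree-width greater than $k$.
\end{enumerate}
\end{theorem}

Many basic minor-closed properties cannot be tested with polynomially many oracle calls; being binary is one example \cite{Seymour}.
To our knowledge, Theorem \ref{main-matroid} is new even for matroids given by rational matrices.

We describe the closest earlier results.
For matroids represented over a fixed finite field, tree-width at most $k$ can be decided by combining the well-quasi-ordering theorem of \cite{GGW} with Hlin\v{e}n\'{y}'s theorem on monadic logic \cite{HlinenyMSO}.
This approach, like the dynamic programs of \cite{BK,JKO}, needs the two sides of a small separation to interact in boundedly many ways.
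That fails over an infinite field.
For the related parameter of branch-width, Oum and Seymour gave an oracle algorithm with running time $n^{O(k)}$ \cite{OS}.
Korhonen and Oum \cite{KO} recently proved that branch-width is fixed-parameter tractable in the oracle model, answering a question of Hlin\v{e}n\'{y} from 2005.
Their theorem approximates tree-width to within a factor of two, but does not determine it.
Matroid tree-width also belongs to the theory of submodular partition functions \cite{AMNT}.
\v{S}koda \cite{Skoda} gave an algorithm, polynomial for each fixed width, for a subclass of these functions that contains tree-width.
He also showed that for general submodular partition functions even width two cannot be tested in subexponential time.

Our proof uses only submodularity.
Let $f$ be an integer-valued submodular function on the subsets of $E$, with $f(\emptyset)=0$.
If we place the elements of $E$ at the leaves of a cubic tree, then each internal node divides $E$ into three parts, $X$, $Y$, and $Z$.
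We give this node the width $f(X)+f(Y)+f(Z)-f(E)$, and we call the labelled tree a \emph{layout}.
The tree-width of $M$ is recovered by taking $f$ to be the rank function of $M^{*}$ (Proposition \ref{layouts}).

\begin{theorem}
\label{main-submodular}
There is a computable function $g$ and an algorithm which, given a positive integer $k$ and an oracle for an integer-valued submodular function $f$ on an $n$-element set with $f(\emptyset)=0$, runs in time $g(k)n^{O(1)}$ and either finds a layout of width at most $k$ or confirms that there is none.
\end{theorem}

Oracle calls and arithmetic operations are counted as single steps.
The function $g$ comes from Ramsey's Theorem and is very large.

The algorithm repeatedly removes a small part of the ground set without changing the answer.
In Section \ref{PASSAGES} we introduce \emph{passages}.
A passage can be removed, and can later be restored at a suitable edge of a layout, provided the edge has enough spare width.
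The amount required is a single number, the \emph{cost}.
In Section \ref{TRACKS} we consider two arrangements of many passages with equal cost.
We show that if one passage is removed, then any layout of the remainder must contain enough spare width to restore it, since that layout has to accommodate the other passages.
Section \ref{UNAVOIDABLE} shows that one of the two arrangements occurs in every long chain of small separations.
Theorems \ref{main-matroid} and \ref{main-submodular} are proved in Section \ref{ALGORITHM}.

Several ingredients have precedents.
The operation that removes a passage is a form of Tutte's Linking Theorem \cite{Tutte}.
Shortening a long linked sequence of separations is the method of Lagergren \cite{Lagergren}, and recognition by repeated local reduction goes back to \cite{ACPS}.
Our two arrangements resemble the daisies and anemones in the theory of matroid flowers \cite{AO}.
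The outer loop of the algorithm is iterative compression \cite{RSV}.

In Section \ref{ROTUNDA} we return to the matroids of Mayhew and Probert, where a short separate argument removes the dependence on $k$.

\begin{theorem}
\label{main-rotunda}
The rotunda of a supersolvable matroid, given by a rank oracle, can be listed in polynomial time.
If the matroid is also connected and saturated, then its rotunda graph, a rotunda tree, and its tree-width can be found in polynomial time.
\end{theorem}

Our matroid terminology follows Oxley \cite{Oxley}.

\section{Preliminaries}

\subsection{Submodular functions}

A \emph{system} on a finite set $E$ is an integer-valued submodular function $f$ on the subsets of $E$ such that $f(\emptyset)=0$.
For pairwise disjoint sets $X$, $Y$, and $W$ we write
\[
f(X\mid W)=f(X\cup W)-f(W)
\]
and
\[
\sqcap(X,Y\mid W)=f(X\mid W)-f(X\mid W\cup Y).
\]
Submodularity says that $f(X\mid W)$ does not increase when $W$ grows.
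The quantity $\sqcap(X,Y\mid W)$ is symmetric in $X$ and $Y$.
Hence it is non-negative, and does not decrease when $X$ or $Y$ grows.

The \emph{connectivity} of $X$ is $\lambda(X)=f(X)+f(E-X)-f(E)$.
The function $\lambda$ is symmetric, submodular, and non-negative, so $\lambda(X\cap Y)$ and $\lambda(X-Y)$ are at most $\lambda(X)+\lambda(Y)$.
For pairwise disjoint $X$, $Y$, and $W$ we have
\begin{equation}
\label{local}
\sqcap(X,Y\mid W)\leq f(Y)-f(Y\mid E-Y)=\lambda(Y).
\end{equation}

We say that $Z$ \emph{splits} a set $P$ if $P\cap Z$ and $P-Z$ are both non-empty.
The sets with connectivity zero are closed under intersections and complements.
The minimal non-empty ones therefore partition $E$, and we call them the \emph{components} of $f$.
By \eqref{local}, $f(X)$ is the sum of $f(X\cap C)$ over all components $C$.
Hence $\lambda(Z)=\sum_{C}\lambda(Z\cap C)$, and so $Z$ splits at most $\lambda(Z)$ components.

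When we consider a second system, such as $f'$ or $f_{J}$, its associated functions are marked in the same way.

\begin{proposition}
\label{sandwich}
Let $f$ be a system on $E$, and let $f'$ be a system on $E'=E-S$.
Assume that $f(X\mid S)\leq f'(X)\leq f(X)$ for every $X\subseteq E'$.
Then $\lambda(Z)\leq\lambda'(Z)+2\lambda(S)$ for every $Z\subseteq E'$.
\end{proposition}

\begin{proof}
We have $\lambda(Z)=f(Z)+f(E'-Z\mid S)-f(E'\mid S)$.
By \eqref{local} and the hypothesis, $f(Z)\leq f'(Z)+\lambda(S)$ and $f(E'\mid S)\geq f'(E')-\lambda(S)$.
Also $f(E'-Z\mid S)\leq f'(E'-Z)$.
The result follows.
\end{proof}

\subsection{Layouts}

Partitions may have empty parts.
The \emph{width} of a partition $(X,Y,Z)$ of $E$ is
\[
w(X,Y,Z)=f(X)+f(Y)+f(Z)-f(E).
\]
Note that $\lambda(X)=w(X,\emptyset,E-X)\leq w(X,Y,Z)$.

\begin{definition}
A \emph{layout} of $E$ is a tree, together with an injection from $E$ to its leaves, where the tree has at least one internal node and all internal nodes have degree three.
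A \emph{branch} is a component obtained by deleting an edge, and it \emph{displays} the set of elements at its leaves.
The three branches at an internal node display a partition of $E$.
The \emph{width} of the layout, with respect to a system $f$, is the largest width of such a partition.
The least width of a layout is denoted by $\tw(f)$.
\end{definition}

Leaves may be unlabelled, so a layout of $E$ \emph{restricts} to a layout of any subset by erasing labels.
Conversely, when there are more than three leaves we can delete an unlabelled leaf and suppress its neighbour, without changing the partitions at other nodes.
Our algorithms do this tacitly.
In a layout of width at most $k$, every displayed set has connectivity at most $k$.

\begin{proposition}
\label{layouts}
Let $M$ be a matroid, let $f$ be the rank function of $M^{*}$, and let $k\geq 1$.
Then $M$ has tree-width at most $k$ if and only if $\tw(f)\leq k$.
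Moreover, any layout of width at most $k$ is a tree-decomposition of $M$ with width at most $k$.
\end{proposition}

\begin{proof}
Recall that $f(F)=|F|+r(E-F)-r(M)$.
So if $B$ is the set of elements sent to a node of a tree-decomposition, its node-width is
\[
|B|+f(F_{1})+\cdots+f(F_{d})-f(E).
\]
In a layout this is the width of the displayed partition at an internal node, and is at most one at a leaf.
This proves the final statement.

Now take a tree-decomposition of width at most $k$.
Move each element to a new leaf adjacent to its node.
Since $f(\{e\})\leq 1$, we have $\sum_{i}f(F_{i})-f(E)\leq k$ at each original node.
Attach unlabelled leaves until each original node has degree at least three, and then expand nodes of higher degree into cubic trees.
The partition at each resulting internal node is a coarsening of the partition at an original node.
As $f$ is subadditive, we have a layout of width at most $k$.
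\end{proof}

\begin{proposition}
\label{restriction}
If $f'$ is the restriction of a system $f$ to the subsets of $E'\subseteq E$, then $\tw(f')\leq\tw(f)$.
\end{proposition}

\begin{proof}
Let $(X_{1},X_{2},X_{3})$ be a partition of $E$, and let $W_{i}=E'\cup X_{1}\cup\cdots\cup X_{i}$.
Submodularity gives $f(X_{i})-f(X_{i}\cap E')\geq f(W_{i})-f(W_{i-1})$.
Summing over $i$ shows that the restricted partition has width at most $w(X_{1},X_{2},X_{3})$.
\end{proof}

\begin{proposition}
\label{layers}
Let $p$ and $q$ be positive integers, and let $\mathcal{P}$ be a family of at least $32(p+q)$ disjoint non-empty subsets of $E$.
Assume that each set displayed by a certain layout splits at most $p$ members of $\mathcal{P}$.
Then there are displayed sets $D_{1}\subseteq D_{2}\subseteq D_{3}\subseteq D_{4}$ such that each of the five \emph{layers}
\[
D_{1},\quad D_{2}-D_{1},\quad D_{3}-D_{2},\quad D_{4}-D_{3},\quad E-D_{4}
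\]
contains at least $q$ members of $\mathcal{P}$.
\end{proposition}

\begin{proof}
Let $\mu(D)$ be the number of members contained in $D$.
Root the tree at the midpoint of an edge, and associate each node with the set of elements below it.
Walk from the root to a leaf, always choosing a child with the larger value of $\mu$.
A step from $D$ leads to a set with value at least $(\mu(D)-p)/2$, and the last set has value at most one.

Let $D_{5}=E$.
For $i=4,3,2,1$, let $D_{i}$ be the first set on the walk with $\mu(D_{i})\leq\mu(D_{i+1})-p-q$.
By considering the preceding set we see that $\mu(D_{i})\geq(\mu(D_{i+1})-2p-q)/2$.
Inductively,
\[
\mu(D_{i})+2p+q\geq 2^{i}(p+q).
\]
This shows that each threshold $\mu(D_{i+1})-p-q$ is at least one, so that $D_{i}$ exists.
It also shows that $\mu(D_{1})\geq q$.
Finally, $D_{i+1}-D_{i}$ contains at least $\mu(D_{i+1})-\mu(D_{i})-p\geq q$ members.
\end{proof}

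\section{Passages}
\label{PASSAGES}

In this section and the next two, $f$ is a system on $E$, and $k$ is a fixed positive integer.

\begin{definition}
A \emph{passage} is a triple $(U,S,V)$ of disjoint non-empty subsets of $E$ such that $\lambda(U\cup S)=\lambda(U)$ and $\lambda(V\cup S)=\lambda(V)$.
Its \emph{end functions} are defined on subsets $Y$ of $S$ by
\[
\alpha(Y)=f(Y\mid U)\qquad\text{and}\qquad\beta(Y)=f(Y\mid V).
\]
The \emph{load} of a partition $(S_{1},S_{2},S_{3})$ of $S$ is
\[
\ell(S_{1},S_{2},S_{3})=\alpha(S_{1})+f(S_{2})+\beta(S_{3})-\alpha(S).
\]
\end{definition}

The next two results say that $U$ and $V$ shield $S$ from the rest of the system.

\begin{proposition}
\label{shield}
Let $(U,S,V)$ be a passage.
Then $\alpha(S)=\beta(S)$.
Moreover, for every $Y\subseteq S$,
\[
f(Y\mid X)=
\begin{cases}
\alpha(Y)&\text{if }U\subseteq X\subseteq E-(S\cup V),\\
\beta(Y)&\text{if }V\subseteq X\subseteq E-(S\cup U).
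\end{cases}
\]
\end{proposition}

\begin{proof}
Let $O=E-(U\cup S\cup V)$.
The two equations that define a passage are the two equalities in
\[
f(S\mid U)=f(S\mid V\cup O)\leq f(S\mid V)=f(S\mid U\cup O)\leq f(S\mid U).
\]
So equality holds throughout.
Thus $\alpha(S)=\beta(S)$ and $\sqcap(S,O\mid U)=\sqcap(S,O\mid V)=0$.
The result now follows from the monotonicity of $\sqcap$.
\end{proof}

\begin{proposition}
\label{additive}
Let $(U,S,V)$ be a passage and let $(X,Y,Z)$ be a partition of $E$.
\begin{enumerate}[label = \textup{(\roman*)}]
\item If $U\subseteq X$ and $V\subseteq Z$, then
\[
w(X,Y,Z)\geq\lambda(X-S)+\ell(X\cap S,Y\cap S,Z\cap S),
\]
and equality holds when $Y\subseteq S$.
\item If $U\cup V\subseteq Z$, then $w(X,Y,Z)\geq w(X\cap S,Y\cap S,Z\cup(E-S))$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $X'$, $Y'$, and $Z'$ for $X-S$, $Y-S$, and $Z-S$.
Assume the hypothesis of (i).
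Proposition \ref{shield} gives
\begin{align*}
f(X)&=f(X')+\alpha(X\cap S),\\
f(Z)&=f(Z')+\beta(Z\cap S),\\
\lambda(X')&=f(X')+f(Y'\cup Z')+\alpha(S)-f(E).
\end{align*}
It also gives $\sqcap(S,Y'\mid Z')=0$.
Therefore
\[
f(Y)-f(Y\cap S)\geq f(Y'\mid S\cup Z')=f(Y'\cup Z')-f(Z'),
\]
with equality when $Y'$ is empty.
Together these relations prove (i).

Under the hypothesis of (ii) we have $\sqcap(S,X'\mid U)=0$, so
\[
f(X)-f(X\cap S)\geq f(X'\mid S\cup U)=f(X'\mid U)\geq f(X'\mid Z).
\]
In the same way $f(Y)-f(Y\cap S)\geq f(Y'\mid Z\cup X')$.
We obtain (ii) by adding these inequalities.
\end{proof}

\subsection{Sweeps}

\begin{definition}
Let $(U,S,V)$ be a passage.
Consider a layout of $S\cup\{u,v\}$, where $u$ and $v$ are new elements.
Its \emph{spine} is the path from $u$ to $v$.
An internal node on the spine determines a partition $(S_{1},S_{2},S_{3})$ of $S$, where $S_{1}$ lies in the direction of $u$ and $S_{3}$ in the direction of $v$.
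The \emph{load} of the node is $\ell(S_{1},S_{2},S_{3})$.
At an internal node off the spine, two of the branches display subsets $X$ and $Y$ of $S$.
The layout is a \emph{sweep} if $w(X,Y,E-(X\cup Y))\leq k$ at every such node.
The \emph{cost} of the passage is the least integer $h$ such that some sweep has all its loads at most $h$.
\end{definition}

Sweeps exist, since we can place every internal node on the spine.
We now show that a layout which runs through a passage has an edge where the rest of the system leaves room for it.

\begin{lemma}
\label{extract}
Let $(U,S,V)$ be a passage with cost $h$.
Assume that a layout of width at most $k$ displays disjoint sets $L_{0}\supseteq U$ and $R_{0}\supseteq V$, neither of which meets $S$.
Then it displays a set $L$ such that $U\subseteq L\subseteq E-V$ and $\lambda(L-S)\leq k-h$.
\end{lemma}

\begin{proof}
The sets $L_{0}$ and $R_{0}$ are disjoint and non-empty, and their union is not $E$.
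Hence the branches that display them are disjoint.
Replace these branches by leaves labelled $u$ and $v$, and erase all other labels outside $S$.
By Proposition \ref{additive}(ii) the result is a sweep.
So some node on its spine has load at least $h$.
Let $(X,Y,Z)$ be the original partition at this node, where $L_{0}\subseteq X$ and $R_{0}\subseteq Z$.
Proposition \ref{additive}(i) gives $k\geq\lambda(X-S)+h$, and we take $L=X$.
\end{proof}

\subsection{Collapses}

A passage is \emph{linked} if $\alpha(Y)+\beta(S-Y)\geq\alpha(S)$ for every $Y\subseteq S$.
In this case all loads are non-negative, since $\alpha(S_{1})+f(S_{2})\geq\alpha(S_{1}\cup S_{2})$.
For a function $\theta\colon S\to\mathbb{Z}$ we write $\theta(Y)=\sum_{e\in Y}\theta(e)$.
We call $\theta$ a \emph{link} if
\[
\theta(S)=\alpha(S)\qquad\text{and}\qquad\theta(Y)\leq\min\{\alpha(Y),\beta(Y)\}\quad\text{for all }Y\subseteq S.
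\]

Frank's Separation Theorem \cite{Frank} says that if $\alpha$ and $-\gamma$ are systems on $S$ with $\gamma\leq\alpha$, then some $\theta\colon S\to\mathbb{Z}$ satisfies $\gamma(Y)\leq\theta(Y)\leq\alpha(Y)$ for all $Y$.
Taking $\gamma(Y)=\beta(S)-\beta(S-Y)$, we see that every linked passage has a link.

\begin{definition}
Let $\theta$ be a link of the passage $(U,S,V)$.
The corresponding \emph{collapse} of $f$ is defined on subsets of $E-S$ by
\[
f'(X)=\min\{f(X\cup Y)-\theta(Y)\colon Y\subseteq S\}.
\]
\end{definition}

\begin{proposition}
\label{collapse}
The collapse $f'$ is a system on $E-S$, and it has the following properties.
\begin{enumerate}[label = \textup{(\roman*)}]
\item $f(X\mid S)\leq f'(X)\leq f(X)$ for every $X\subseteq E-S$.
\item If $X$ is disjoint from $U$ or from $V$, then $f'(X)=f(X)$.
\item If $X$ contains $U$ or $V$, then $f'(X)=f(X\cup S)-\theta(S)$.
\item If $(X,Y,Z)$ is a partition of $E-S$ and $X$ contains $U$ or $V$, then $w'(X,Y,Z)=w(X\cup S,Y,Z)$.
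\item If $(X,Y,Z)$ is a partition of $E$, then
\[
w'(X-S,Y-S,Z-S)\leq w(X,Y,Z).
\]
In particular, $\lambda'(X-S)\leq\lambda(X)$ and $\tw(f')\leq\tw(f)$.
\item If $f$ is the rank function of a matroid, then $f'$ is the rank function of a minor of that matroid.
\end{enumerate}
\end{proposition}

\begin{proof}
Minimising a submodular function over some of its coordinates gives a submodular function, and $f'(\emptyset)=0$ will follow from (ii).

Let $Y$ be a subset of $S$.
Since $\theta(Y)\leq\alpha(Y)\leq f(Y)$, we have $f(X\cup Y)-\theta(Y)\geq f(X\mid Y)\geq f(X\mid S)$.
This gives (i).
If $X$ is disjoint from $V$, then $f(Y\mid X)\geq f(Y\mid X\cup U)=\alpha(Y)\geq\theta(Y)$, so the minimum is attained at $\emptyset$.
If $X$ contains $U$, then
\[
f(S-Y\mid X\cup Y)\leq f(S-Y\mid U\cup Y)=\alpha(S)-\alpha(Y)\leq\theta(S)-\theta(Y),
\]
so the minimum is attained at $S$.
By symmetry (ii) and (iii) hold, and they imply (iv).

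For (v), note that $f'(X-S)\leq f(X)-\theta(X\cap S)$, and similarly for $Y$ and $Z$, whereas $f'(E-S)=f(E)-\theta(S)$.

Finally, let $f$ be the rank function of a matroid $N$.
For each $e\in S$,
\begin{equation}
\label{range}
f(\{e\}\mid E-e)\leq\alpha(S)-\alpha(S-e)\leq\theta(e)\leq f(\{e\}).
\end{equation}
So $\theta$ is the indicator function of a set $B$, which is independent because $\theta(B)\leq f(B)$.
The value $f(X\cup Y)-|Y\cap B|$ does not increase when we remove from $Y$ an element outside $B$, or add to $Y$ an element of $B$.
Hence $f'(X)=f(X\cup B)-f(B)$, and $f'$ is the rank function of $N/B\backslash(S-B)$.
\end{proof}

\begin{lemma}
\label{insert}
Let $f'$ be a collapse of $f$ at a linked passage $(U,S,V)$ with cost $h$.
Assume that $f'$ has a layout of width at most $k$ that displays a set $L$, where $U\subseteq L\subseteq E-V$ and $\lambda'(L)\leq k-h$.
Then $f$ has a layout of width at most $k$ that displays both $L$ and $L\cup S$.
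Moreover, $\lambda(L)=\lambda(L\cup S)=\lambda'(L)$.
\end{lemma}

\begin{proof}
Let $R=E-(L\cup S)$.
The final statement follows from Proposition \ref{collapse}(iv).
Delete an edge whose two branches display $L$ and $R$.
Take a sweep with loads at most $h$, and attach these branches in place of the leaves $u$ and $v$.
This gives a layout of $E$ that displays $L$ and $L\cup S$.

At an internal node from the old layout, $S$ has been added to a part that contains $U$ or $V$.
The width is unchanged by Proposition \ref{collapse}(iv).
At a node on the spine the partition has the form $(L\cup S_{1},S_{2},R\cup S_{3})$, and its width is at most $\lambda(L)+h\leq k$ by the equality in Proposition \ref{additive}(i).
The remaining nodes have width at most $k$ by the definition of a sweep.
\end{proof}

\section{Tracks and bouquets}
\label{TRACKS}

A family of disjoint non-empty subsets of $E$ is \emph{cohesive} if every $Z\subseteq E$ splits at most $3\lambda(Z)$ of its members.
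We fix a positive integer $t$, and set
\[
p=3(k+16t).
\]
Assume that $S$ belongs to a cohesive family, that $\lambda(S)\leq 8t$, and that $f'$ is a collapse on $E-S$.
Propositions \ref{sandwich} and \ref{collapse}(i) show that any set with $\lambda'(Z)\leq k$ splits at most $p$ members of the family.
So Proposition \ref{layers} is available in any layout of $f'$ with width at most $k$.

A collection of linked passages is \emph{uniform} if either they all have the same cost, or all their costs exceed $k$.

\subsection{Tracks}

\begin{definition}
A \emph{track} is a sequence $P_{0},\ldots,P_{m}$ of disjoint non-empty sets such that
\begin{enumerate}[label = \textup{(\roman*)}]
\item the sets $P_{a}\cup\cdots\cup P_{b}$, for $0\leq a\leq b\leq m$, all have the same connectivity, and
\item the passage $(P_{i-1},P_{i},P_{i+1})$ is linked whenever $0<i<m$.
\end{enumerate}
The track is \emph{uniform} if the passages in (ii) are uniform.
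\end{definition}

Given a track, choose a link for each passage in (ii), and let $\theta$ be the union of these functions.
For $J\subseteq\{1,\ldots,m-1\}$, let $P_{J}=\cup_{j\in J}P_{j}$, and define
\[
f_{J}(X)=\min\{f(X\cup Y)-\theta(Y)\colon Y\subseteq P_{J}\}\qquad\text{for }X\subseteq E-P_{J}.
\]

\begin{proposition}
\label{inherit}
The function $f_{J}$ is a system in which the sets $P_{i}$ with $i\notin J$ form a track.
If $0<i<m$ and $i\notin J$, then the passage of this track through $P_{i}$ has the same end functions and cost as $(P_{i-1},P_{i},P_{i+1})$ has in $f$, and $f_{J\cup\{i\}}$ is its collapse.
\end{proposition}

\begin{proof}
The minimum defining $f_{J}$ can be taken one set $P_{j}$ at a time.
So by induction it suffices to consider $J=\{j\}$.
Let $X$ be a union of consecutive members of the shortened sequence.
If $X$ contains both $P_{j-1}$ and $P_{j+1}$ then $\lambda_{J}(X)=\lambda(X\cup P_{j})$, and otherwise $\lambda_{J}(X)=\lambda(X)$, by Proposition \ref{collapse}(iv).
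So condition (i) holds.

Let $Y$ be a subset of $P_{i}$.
If $i\ne j+1$, then $P_{i-1}\cup P_{i}$ is disjoint from $P_{j-1}$ or from $P_{j+1}$.
Hence $f_{J}(Y\mid P_{i-1})=f(Y\mid P_{i-1})$ by Proposition \ref{collapse}(ii).
If $i=j+1$, then Propositions \ref{collapse}(iii) and \ref{shield} give
\[
f_{J}(Y\mid P_{j-1})=f(Y\mid P_{j-1}\cup P_{j})=f(Y\mid P_{j}).
\]
Thus $\alpha$ is unchanged, and by symmetry so is $\beta$.
In particular the chosen link is still a link.
Finally, $P_{i}$ is disjoint from $P_{j-1}$ or from $P_{j+1}$.
Parts (ii) and (iv) of Proposition \ref{collapse} therefore show that the loads, and the widths at nodes off the spine, are unchanged.
So the cost is unchanged.
\end{proof}

\begin{lemma}
\label{track}
Let $P_{0},\ldots,P_{m}$ be a uniform cohesive track with $m=33(p+1)$, whose members have connectivity at most $8t$.
Let $j=p+1$.
If $\tw(f_{\{j\}})\leq k$, then $\tw(f)\leq k$.
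\end{lemma}

\begin{proof}
We write $(a,b)$ for the set of integers strictly between $a$ and $b$.
Let $T$ be a layout of $f_{\{j\}}$ with width at most $k$.
By Proposition \ref{collapse}(v), it restricts to a layout of $f_{J}$ with width at most $k$ whenever $j\in J$.

\begin{claim}
\label{room}
All passages of the track have the same cost $h$.
Moreover, there are indices $a$ and $b$ with $j<a<b$, and a set $L$ displayed by $T$, such that $P_{a}\subseteq L\subseteq E-P_{b}$ and
\[
\lambda_{J}(L-P_{J})\leq k-h\qquad\text{whenever }J\supseteq\{j\}\cup(a,b).
\]
\end{claim}

\begin{proof}
Apply Proposition \ref{layers} to $P_{j+1},\ldots,P_{m}$ with $q=1$, and choose one member from each of the five layers.
Any sequence of five distinct integers has a monotone subsequence of length three.
So we find indices $j<a<i<b$ such that the layer containing $P_{i}$ lies between those containing $P_{a}$ and $P_{b}$.
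Hence $T$ displays two disjoint sets that avoid $P_{i}$, one containing $P_{a}$ and the other containing $P_{b}$.

Let $I=\{j\}\cup(a,i)\cup(i,b)$.
By Proposition \ref{inherit}, $(P_{a},P_{i},P_{b})$ is a passage of $f_{I}$, and its cost $h$ is that of $(P_{i-1},P_{i},P_{i+1})$ in $f$.
We apply Lemma \ref{extract} to the restriction of $T$.
This gives a set $L$, displayed by $T$, with $P_{a}\subseteq L\subseteq E-P_{b}$ and $\lambda_{I}(L-(P_{I}\cup P_{i}))\leq k-h$.
In particular $h\leq k$, so uniformity implies that all the costs are equal to $h$.
The inequality persists under further collapses by Proposition \ref{collapse}(v).
\end{proof}

Since $L$ splits at most $p$ members of the track, there is an index $c<j$ such that $L$ does not split $P_{c}$.

First assume that $P_{c}\subseteq L$, and let $J=(c,b)$.
In $f_{J}$ the sets $P_{c}$ and $P_{b}$ are consecutive members of the track.
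They are separated by the displayed set $L-P_{J}$, which has connectivity at most $k-h$ by \ref{room}.
Proposition \ref{inherit} and Lemma \ref{insert} allow us to restore $P_{c+1}$.
The new layout displays $(L-P_{J})\cup P_{c+1}$, which separates $P_{c+1}$ from $P_{b}$ and still has connectivity at most $k-h$.
So we can go on to restore $P_{c+2},\ldots,P_{b-1}$, and we arrive at a layout of $f$ with width at most $k$.

Now assume that $P_{c}$ is disjoint from $L$, and let $J=(c,a)\cup(a,b)$.
Starting from $f_{J}$, we restore $P_{a+1},\ldots,P_{b-1}$ as in the previous paragraph.
The resulting layout of $f_{(c,a)}$ displays a set of connectivity at most $k-h$ that contains $P_{a}$ and avoids $P_{c}$.
We use the complement of this set to restore $P_{c+1},\ldots,P_{a-1}$, and the proof is complete.
\end{proof}

\subsection{Bouquets}

\begin{definition}
Let $q$ be a positive integer.
A \emph{$q$-bouquet} is a family of at least $3q+1$ disjoint non-empty sets such that all unions of $q$ members, and all unions of $q+1$ members, have one and the same connectivity.
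\end{definition}

Let $S$ be a member of a $q$-bouquet.
Then $(U,S,V)$ is a passage whenever $U$ and $V$ are disjoint and each is a union of $q$ other members.
If $U$ and $U'$ are any two such unions, we can choose $V$ to be disjoint from both.
Proposition \ref{shield} then gives
\[
f(Y\mid U)=f(Y\mid U\cup U')=f(Y\mid U')\qquad\text{for all }Y\subseteq S.
\]
So $\alpha=\beta$, and this function does not depend on $U$ and $V$.
Because $\alpha$ is subadditive, the passage is linked.
We may therefore refer to the cost, the links, and the collapses of $S$, without naming $U$ and $V$.
The bouquet is \emph{uniform} if all these passages are uniform.

\begin{lemma}
\label{bouquet}
Let $S$ be a member of a uniform cohesive $q$-bouquet that has more than $32(p+q)$ members.
Assume that $\lambda(S)\leq 8t$, and let $f'$ be a collapse at $S$.
If $\tw(f')\leq k$, then $\tw(f)\leq k$.
\end{lemma}

\begin{proof}
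Take a layout of $f'$ with width at most $k$, and apply Proposition \ref{layers} to the members other than $S$.
Let $S'$ be a member in the second layer.
Let $U$, $V$, and $W$ be unions of $q$ members from the first, third, and fourth layers, respectively.

We can regard $f'$ as the collapse at $(W,S,U)$.
Every subset of $U\cup S'\cup V$ is disjoint from $W$.
So parts (ii) and (iv) of Proposition \ref{collapse} show that $(U,S',V)$ is a linked passage of $f'$, with the same cost $h$ as it has in $f$.
The displayed sets $D_{1}$ and $(E-S)-D_{2}$ satisfy the hypothesis of Lemma \ref{extract}.
Hence the layout displays a set $L$ with $U\subseteq L\subseteq E-V$ and $\lambda'(L-S')\leq k-h$.
In particular $h\leq k$, so $S$ also has cost $h$.

Collapse $f'$ at $S'$ and restrict the layout.
By Proposition \ref{collapse}(v), the width is still at most $k$, and the displayed set $L-S'$ has connectivity at most $k-h$.
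We restore $S'$ using Lemma \ref{insert}, and obtain a layout of $f'$ with width at most $k$ that displays $L-S'$.
A second application of Lemma \ref{insert}, now to the passage $(U,S,V)$ of $f$, completes the proof.
\end{proof}

\section{Chains of small separations}
\label{UNAVOIDABLE}

Let $Q_{0}\subset Q_{1}\subset\cdots\subset Q_{n}$ be a strictly increasing chain of subsets of $E$, each with connectivity at most $t$.
For $x<y$, let $D(x,y)=Q_{y}-Q_{x}$, and let $f_{x,y}$ be the system on $D(x,y)$ given by $f_{x,y}(X)=f(X\mid Q_{x})$.

\begin{proposition}
\label{windows}
The following statements hold.
\begin{enumerate}[label = \textup{(\roman*)}]
\item If $x_{1}<y_{1}\leq x_{2}<y_{2}\leq\cdots\leq x_{s}<y_{s}$, then for every $Z\subseteq E$,
\[
\lambda(Z)\geq\sum_{i=1}^{s}\lambda_{x_{i},y_{i}}(Z\cap D(x_{i},y_{i})).
\]
\item If $x\leq x'<y'\leq y$, then each component of $f_{x',y'}$ is contained in a component of $f_{x,y}$.
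\item If $C$ is a union of components of $f_{x,y}$, then $\lambda(C)\leq 2t$.
\end{enumerate}
\end{proposition}

\begin{proof}
List the sets $\emptyset,Q_{x_{1}},Q_{y_{1}},\ldots,Q_{x_{s}},Q_{y_{s}},E$ as $R_{0},R_{1},\ldots$.
For any $X\subseteq E$, submodularity gives
\[
f(X)\geq\sum_{i}f(X\cap(R_{i}-R_{i-1})\mid R_{i-1}),
\]
with equality when $X=E$.
We apply this to $Z$, $E-Z$, and $E$.
Each index $i$ makes a non-negative contribution to the resulting lower bound on $\lambda(Z)$, and (i) follows.
Applying (i) within $f_{x,y}$ shows that a component of $f_{x,y}$ splits no component of $f_{x',y'}$.
This proves (ii).

In (iii) we have $f(C\mid Q_{x})=f(C\mid Q_{y}-C)$.
Therefore
\[
\lambda(C)=f(C)-f(C\mid E-C)=\sqcap(C,Q_{x}\mid\emptyset)+\sqcap(C,E-Q_{y}\mid Q_{y}-C),
\]
and each term is at most $t$ by \eqref{local}.
\end{proof}

\begin{lemma}
\label{ramsey}
There is a computable integer $n_{0}(k,t)$ such that if $n\geq n_{0}(k,t)$, then $Q_{n}$ contains either a track as in Lemma \textup{\ref{track}}, or a $(2t+1)$-bouquet as in Lemma \textup{\ref{bouquet}}.
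It can be found using only the values $f(X)$ and $f(E-X)$ for $X\subseteq Q_{n}$.
\end{lemma}

\begin{proof}
We apply Ramsey's Theorem a bounded number of times.
In each application the number of colours and the required size of a homogeneous set are computable from $k$ and $t$, by working backwards from the conclusion.
Let $c$ be a number of components that is large enough for Case 1.
We choose $n_{0}(k,t)$ after $c$.

\medskip
\noindent\textbf{Case 1.} \emph{Some $f_{x,y}$ has at least $c$ components.}
By Proposition \ref{windows}, any set $Z$ splits at most $\lambda(Z)$ of these components, and any union of them has connectivity at most $2t$.
By Ramsey's Theorem we pass to a large subfamily in which every union of $i$ members has connectivity $\varphi(i)$, for $0\leq i\leq 4t+2$.
Submodularity implies that the integers $\varphi(i+1)-\varphi(i)$ are non-increasing in $i$.

Let $q=2t+1$.
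If $\varphi(q+1)>\varphi(q)$, then $\varphi(q)\geq q>2t$.
If $\varphi(q+1)<\varphi(q)$, then $\varphi(2q)\leq\varphi(q)-q<0$.
Both are impossible, so the subfamily is a cohesive $q$-bouquet.
Costs are non-negative, so by keeping a $1/(k+2)$ fraction of the members we can make it uniform.

\medskip
\noindent\textbf{Case 2.} \emph{Every $f_{x,y}$ has fewer than $c$ components.}

\begin{claim}
\label{strand}
There is a long strictly increasing chain $A_{0}\subset\cdots\subset A_{n'}$ of subsets of $Q_{n}$, each with connectivity at most $4t$, that has the following property.
If $Z$ splits $A_{y_{i}}-A_{x_{i}}$ for $i=1,\ldots,s$, where $x_{i}<y_{i}$ and $y_{i}+2\leq x_{i+1}$, then $\lambda(Z)\geq s$.
\end{claim}

\begin{proof}
Colour each quadruple $x_{0}<x_{1}<x_{2}<x_{3}$ with the number of components of $f_{x_{0},x_{3}}$ that meet $D(x_{1},x_{2})$.
We pass to a long homogeneous subchain, and index it by $-1,0,\ldots,n'+1$.
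Let $C$ be a component of $f_{-1,n'+1}$ that meets $D(0,n')$, and assume that $0\leq x<y\leq n'$.

The same number of components of $f_{-1,n'+1}$ meet $D(x,y)$ as meet $D(0,n')$.
Hence $C$ meets $D(x,y)$.
Next, Proposition \ref{windows}(ii) gives a surjection from the components of $f_{x-1,y+1}$ that meet $D(x,y)$ to the components of $f_{-1,n'+1}$ that meet $D(x,y)$.
By homogeneity it is a bijection.
So $C\cap D(x,y)$ lies in a single component of $f_{x-1,y+1}$.

Let $A_{x}=C\cap(Q_{x}-Q_{0})$.
These sets are strictly increasing, and $\lambda(A_{x})\leq\lambda(C)+2t\leq 4t$.
If $Z$ splits $A_{y}-A_{x}$, then it splits a component of $f_{x-1,y+1}$.
The claim now follows from Proposition \ref{windows}(i).
\end{proof}

For $x<y$, let $\kappa(x,y)$ be the least connectivity of a set $Y$ with $A_{x}\subseteq Y\subseteq A_{y}$.
This is at most $4t$.
Choose a long sequence $z_{0}<z_{1}<\cdots$ on whose pairs $\kappa$ has a constant value $\kappa_{0}$.
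Let $B_{i}$ be a set that attains $\kappa(z_{2i},z_{2i+1})$.
The sets $B_{i}$ form a strictly increasing chain.
Each has connectivity $\kappa_{0}$, and every set lying between two of them has connectivity at least $\kappa_{0}$.

The difference of two sets in this chain has connectivity at most $8t$.
We pass to a long subchain in which all the differences have the same connectivity.
Any four sets in the subchain now have three successive differences that form a passage $(U,S,V)$.
Let $B$ be the second of the four sets, and let $Y\subseteq S$.
The equality in Proposition \ref{additive}(i) gives
\[
\kappa_{0}\leq\lambda(B\cup Y)=\kappa_{0}+\alpha(Y)+\beta(S-Y)-\alpha(S),
\]
so the passage is linked.
We colour the four sets with the smaller of $k+1$ and the cost of the passage, and choose a homogeneous subchain $B_{i_{0}},\ldots,B_{i_{m+1}}$, where $m=33(p+1)$.
The sets $P_{a}=B_{i_{a+1}}-B_{i_{a}}$ form a uniform track.

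Note that $P_{a}\subseteq A_{y}-A_{x}$, where $x=z_{2i_{a}}$ and $y=z_{2i_{a+1}+1}$.
As $a$ ranges over a residue class modulo three, these pairs $(x,y)$ are spaced as required by \ref{strand}.
So any set $Z$ splits at most $\lambda(Z)$ members from each residue class, and the track is cohesive.

\medskip
In both cases, every colouring and every choice is determined by the values $f(X)$ and $f(E-X)$ for $X\subseteq Q_{n}$, and can be made by exhaustive search.
\end{proof}

\section{Finding optimal layouts}
\label{ALGORITHM}

Let $N=2^{n_{0}(k,t)}$.
We say that a layout is \emph{$t$-narrow} if each displayed set has connectivity at most $t$.
In this section \emph{bounded} means bounded by a computable function of $k$ and $t$.

\begin{lemma}
\label{reduce}
Let $f$ be a system on $n\geq 2N$ elements, given with a $t$-narrow layout.
Using a bounded number of evaluations of $f$, we can find a collapse $f'$ such that $\tw(f')\leq k$ if and only if $\tw(f)\leq k$.
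A layout of $f'$ with width at most $k$ can be converted into such a layout of $f$, using a number of evaluations that is at most a bounded multiple of $n$.
In both tasks the number of other steps is a bounded multiple of a fixed polynomial in $n$.
\end{lemma}

\begin{proof}
Root the layout at the midpoint of an edge and walk towards a leaf, always choosing a child with at least half of the elements below the current node.
The first set $D$ on this walk with $|D|<2N$ has $|D|\geq N$.
The remainder of the walk therefore gives a chain of at least $n_{0}(k,t)+1$ distinct displayed subsets of $D$.
Lemma \ref{ramsey} provides a track or a bouquet inside $D$, and needs only a bounded number of evaluations.
Optimal sweeps can be found by exhaustive search.
So can links, because the inequalities \eqref{range} hold in any system and leave at most $\lambda(\{e\})+1\leq t+1$ choices for $\theta(e)$.

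Let $f'$ be the collapse in Lemma \ref{track} or Lemma \ref{bouquet}.
These lemmas and Proposition \ref{collapse}(v) give the equivalence.
Their proofs are constructive.
We find the layers by counting.
We find the set $L$ of Lemma \ref{extract} by testing the $O(n)$ displayed sets, and then we insert a bounded number of sweeps.
Every system used here is obtained by collapsing subsets of $D$, so each of its values needs only a bounded number of evaluations of $f$.
\end{proof}

\begin{proof}[Proof of \textup{Theorems \ref{main-matroid} and \ref{main-submodular}}]
Let $t=3k$.
First assume that we are given a $t$-narrow layout of $f$.
We apply Lemma \ref{reduce} repeatedly, until fewer than $2N$ elements remain.
This is possible because the restriction of the layout remains $t$-narrow, by Proposition \ref{collapse}(v).
Each collapse removes at least one element, so there are at most $n$ rounds.
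We test the final system by exhaustive search.
If it has no layout of width at most $k$, then neither does $f$.
Otherwise we undo the collapses in reverse order, and obtain a layout of $f$ with width at most $k$.

Each system arising in this process has the form
\[
X\mapsto\min\{f(X\cup Y)-\theta(Y)\colon Y\subseteq S\},
\]
where $S$ is the set of all elements removed so far and $\theta$ is the union of the chosen links.
So it can be evaluated in polynomial time by a single submodular minimisation \cite{Schrijver}.

Next we remove the assumption.
Let $E=\{e_{1},\ldots,e_{n}\}$, and let $f_{i}$ be the restriction of $f$ to $\{e_{1},\ldots,e_{i}\}$.
The system $f_{0}$ has a layout of width zero.
Assume that we have a layout of $f_{i-1}$ with width at most $k$.
If $\lambda_{i}(\{e_{i}\})>k$, then $\tw(f_{i})>k$.
Otherwise we subdivide any edge and attach a new leaf labelled $e_{i}$.
By Proposition \ref{sandwich} this is a $3k$-narrow layout of $f_{i}$.
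So the procedure above either finds a layout of $f_{i}$ with width at most $k$, or shows that $\tw(f_{i})>k$.
Whenever $\tw(f_{i})>k$ we can stop, by Proposition \ref{restriction}.
This proves Theorem \ref{main-submodular}.

For Theorem \ref{main-matroid}, let $f$ be the rank function of $M^{*}$.
By Proposition \ref{collapse}(vi) and its proof, each system we meet is the rank function of an explicitly known minor of $M^{*}$.
Each evaluation therefore takes a constant number of calls to the rank oracle of $M$.
There are $n$ values of $i$, and at most $n$ rounds for each, so Lemma \ref{reduce} bounds the number of calls by $g(k)n^{3}$ for some computable $g$.
If we find a layout of width at most $k$, then it is the required tree-decomposition, by Proposition \ref{layouts}.
Since $\lambda_{i}(\{e_{i}\})\leq 1\leq k$, the only other outcome is that exhaustive search fails on a minor of $M^{*}$ with fewer than $2N$ elements.
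The dual of this matroid is a minor of $M$, and it has tree-width greater than $k$ by Proposition \ref{layouts}.
\end{proof}

The first paragraph of the proof shows slightly more.
If a matroid is given together with a branch-decomposition of bounded width, then a linear number of oracle calls suffices to decide whether its tree-width is at most $k$.

\section{Supersolvable matroids and rotunda}
\label{ROTUNDA}

We use the following terms from \cite{MP}.
A flat is \emph{round} if it is not the union of two smaller flats, and the \emph{rotunda} are the maximal round flats.
A matroid is \emph{supersolvable} if some maximal chain of flats consists of modular flats, and \emph{saturated} if all its round flats are modular.
A \emph{rotunda tree} is a tree on the set of rotunda in which those containing any given element induce a subtree.

For a connected supersolvable saturated matroid, Mayhew and Probert show that rotunda trees exist and that their union is the \emph{rotunda graph} \cite[Theorem 1.2]{MP}.
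They also show that the tree-width is the largest rank of a rotunda \cite[Corollary 6.6]{MP}.
We need two further facts.
In any matroid, the complement of a modular hyperplane spans a round flat \cite[Proposition 2.14]{MP}.
The restriction of a supersolvable matroid to a flat is supersolvable \cite{Stanley}.

\begin{proof}[Proof of \textup{Theorem \ref{main-rotunda}}]
To list the rotunda we may assume that $M$ is simple.
For $e\in E$, let $R_{e}$ be the flat spanned by $e$ and all the lines through $e$ that have at least three points.
Say that $e$ is \emph{peripheral} if $R_{e}$ and $\cl(E-R_{e})$ are both proper flats.
If there is a peripheral element, then $M$ is not round.

Conversely, assume that $M$ is not round.
Let $H$ be a modular hyperplane and let $e$ be in $E-H$.
Each line through $e$ meets $H$ in exactly one point.
So such a line has at least three points if and only if it contains a second element of $E-H$.
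Thus $R_{e}=\cl(E-H)$, which is round and hence proper.
As $\cl(E-R_{e})\subseteq H$, the element $e$ is peripheral.

It follows that we can test the roundness of $M$, and of any of its flats, in polynomial time.
If $M$ is round we record $E$ and stop.
Otherwise we find a peripheral element $e$ such that $R_{e}$ is round.
We record $R_{e}$ and repeat the process in the restriction to $\cl(E-R_{e})$, which has smaller rank.
Every round flat of $M$ is contained in $R_{e}$ or in $\cl(E-R_{e})$.
So the maximal recorded flats are exactly the rotunda.

Now assume that $M$ is connected and saturated.
Give the weight $|R\cap R'|$ to each pair of rotunda, and let $n_{e}$ be the number of rotunda that contain $e$.
Any tree on the set of rotunda has weight at most $\sum_{e}(n_{e}-1)$, with equality exactly when it is a rotunda tree.
Hence the rotunda trees are the maximum-weight spanning trees of this weighted complete graph.
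The greedy algorithm finds one, and also decides whether a given edge belongs to one.
This yields the rotunda graph, and the tree-width is the largest rank on our list.
\end{proof}

\end{document}
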